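\documentclass[12pt]{article}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage{microtype}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\Ent}{\mathbb{H}}

\title{The maximum number of $H$-colorings of a $2$-connected graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An {\em $H$-coloring} of a graph $G$ is a homomorphism from $G$ to $H$. Engbers and Galvin proved that if $H$ is connected and non-regular, and $n$ is large in terms of $H$, then $K_{2,n-2}$ has more $H$-colorings than any other $2$-connected graph on $n$ vertices.

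We determine the maximum for every $H$ and every $n$. It is always attained by $K_{2,n-2}$, by the cycle $C_n$, or, when $n$ is odd, by the graph obtained from $C_{n-1}$ by duplicating a vertex. If one of these graphs beats the others then it is the unique maximizer, and each of them is the unique maximizer for some $H$. This answers two questions of Engbers and Galvin. The result follows from an interpolation inequality for minimally $2$-connected graphs, which we prove using entropy.
\end{abstract}

\section{Introduction and statement of results}

Let $G$ be a finite simple graph, and let $H$ be a finite graph in which loops are allowed but multiple edges are not. A function from $V(G)$ to $V(H)$ that sends the ends of each edge of $G$ to adjacent vertices of $H$ is called a homomorphism, or an {\em $H$-coloring} of $G$, and $\hom(G,H)$ stands for the number of such functions. Suitable choices of $H$ make $\hom(G,H)$ count proper colorings, independent sets, or the configurations of other hard-constraint models; see \cite{Lovasz} for the general theory.

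A basic extremal problem, surveyed in \cite{Cutler}, is to maximize $\hom(G,H)$ as $G$ ranges over a given family. For connected graphs Sidorenko \cite{Sidorenko} found an answer that needs no hypothesis on $H$ or on the number of vertices.

\begin{theorem}[Sidorenko] \label{thm-sidorenko}
For every $H$, every connected graph $G$ on $n$ vertices satisfies
\[
\hom(G,H) \leq \hom(K_{1,n-1},H).
\]
\end{theorem}

Our aim is a result of the same generality for $\calC_2(n)$, the family of $2$-connected graphs on $n$ vertices.

\medskip

\noindent \textbf{Convention:} A loop is an edge and contributes one to the degree of its vertex. A graph with a loop is not bipartite. We write $\Delta$ for the maximum degree of $H$, $A$ for its adjacency matrix, and $s(H)$ for the number of entries of $A^2$ that equal $\Delta$. The length of a path or walk is its number of edges, and $e(G)=|E(G)|$. A {\em maximizer} is a member of $\calC_2(n)$ with the largest number of $H$-colorings. Isomorphic graphs are regarded as equal.

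\medskip

The study of $\calC_2(n)$ for general $H$ was begun by Engbers and Galvin \cite{EngbersGalvin}.

\begin{theorem}[Engbers and Galvin] \label{thm-EG}
Let $H$ be connected. If $H$ is regular, assume that $s(H)>2\Delta^2$ in the bipartite case and that $s(H)>\Delta^2$ in the non-bipartite case. Then $K_{2,n-2}$ is the unique maximizer once $n$ is sufficiently large in terms of $H$.
\end{theorem}

For connected non-regular $H$, Engbers \cite{Engbers} extended this to connected graphs of minimum degree at least $\delta \geq 2$, with $K_{\delta,n-\delta}$ as the extremal graph. Guggiari and Scott \cite{GuggiariScott} then showed that when $\delta \geq 3$ the graph $K_{\delta,n-\delta}$ is extremal for every $H$. Both results again require $n$ to be large in terms of $H$. In that range they settle the problem for $k$-connected graphs with $k \geq 3$, but they leave open the case of regular $H$ when $k=2$. There the answer can be different: for proper colorings the cycle is a maximizer \cite{Tomescu,EngbersGalvin}. To our knowledge, results valid for all $n$ have been available only for particular $H$, such as those encoding proper colorings and independent sets \cite{HuaZhang}.

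Engbers and Galvin asked for a necessary and sufficient condition for $K_{2,n-2}$ to be the unique maximizer, and whether any graph besides $K_{2,n-2}$ and $C_n$ can be the unique maximizer \cite[Questions 6.3 and 6.4]{EngbersGalvin}. We show that one more graph is needed, and only for odd $n$.

For $a \geq 2$ and $\ell_1,\ldots,\ell_a \geq 2$, let $\theta(\ell_1,\ldots,\ell_a)$ consist of two vertices joined by internally disjoint paths of lengths $\ell_1,\ldots,\ell_a$, which we call its {\em branches}. Then
\begin{equation} \label{eq-theta}
\hom(\theta(\ell_1,\ldots,\ell_a),H)=\sum_{x,y \in V(H)} \prod_{i=1}^a (A^{\ell_i})_{xy}.
\end{equation}
Both $K_{2,n-2}=\theta(2,\ldots,2)$ and $C_n=\theta(2,n-2)$ have this form. For odd $n \geq 5$ let $\Theta_n=\theta(2,2,n-3)$, which is $C_{n-1}$ with one vertex duplicated. Set
\[
\calE(n)=\begin{cases}
\{K_{2,n-2},\,C_n\} & \text{if $n$ is even,}\\
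\{K_{2,n-2},\,C_n,\,\Theta_n\} & \text{if $n$ is odd,}
\end{cases}
\]
noting that $\Theta_5=K_{2,3}$. For $n \leq 4$ every member of $\calC_2(n)$ contains $C_n$, so $C_n$ is a maximizer. Our main result covers all other $n$.

\begin{theorem} \label{thm-main}
Let $H$ be any graph and let $n \geq 5$. Then every $G \in \calC_2(n)$ satisfies
\[
\hom(G,H) \leq \max_{F \in \calE(n)} \hom(F,H).
\]
If only one $F \in \calE(n)$ attains the maximum on the right, then equality holds if and only if $G=F$.
\end{theorem}

Thus a graph is the unique maximizer exactly when it lies in $\calE(n)$ and gives a larger value in (\ref{eq-theta}) than the other members of $\calE(n)$. This answers the first of the two questions.

No member of $\calE(n)$ can be left out. For $H=K_{1,2}$, a connected bipartite graph with classes of sizes $t$ and $n-t$ has $2^t+2^{n-t}$ colorings, so $K_{2,n-2}$ is the unique maximizer. For $H=K_4$ the unique maximizer is $C_n$ \cite{Tomescu,EngbersGalvin}. Finally, let $H$ be the cube $Q_3$. For even $\ell$, the matrix $A^\ell$ consists of two $4 \times 4$ blocks, with $(3^\ell+3)/4$ on the diagonal and $(3^\ell-1)/4$ off it. So for odd $n$ we have $\hom(C_n,Q_3)=0$ and
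\[
\hom(\Theta_n,Q_3)=42\cdot 3^{n-3}+30, \qquad \hom(K_{2,n-2},Q_3)=24 \cdot 3^{n-3}+48 \cdot 2^{n-3}.
\]
Hence $\Theta_n$ is the unique maximizer for every odd $n \geq 7$, which answers the second question.

We derive Theorem \ref{thm-main} from a sharper inequality that takes the number of edges into account. A $2$-connected graph is {\em minimally $2$-connected} if deleting any one edge destroys its $2$-connectivity. Let $L_n$ be $C_n$ for even $n$ and $\Theta_n$ for odd $n$.

\begin{theorem} \label{thm-interp}
Let $G$ be a minimally $2$-connected graph on $n \geq 6$ vertices, other than an odd cycle, and define $\alpha$ by
\[
e(G)=\alpha\, e(K_{2,n-2})+(1-\alpha)\,e(L_n).
\]
Then $0 \leq \alpha \leq 1$, and for every $H$ with at least one edge,
\[
\hom(G,H) \leq \hom(K_{2,n-2},H)^{\alpha}\,\hom(L_n,H)^{1-\alpha}.
\]
\end{theorem}

As in \cite{EngbersGalvin}, the proof starts from an ear decomposition. The stability arguments of \cite{EngbersGalvin,Engbers,GuggariScottPlaceholder}%
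\makeatletter\makeatother\ need $n$ to be large, and we use entropy in their place. The method of building random homomorphisms by gluing conditionally independent pieces is that of Kopparty and Rossman \cite{KoppartyRossman}. Lengthening a random walk by stepping back and forth along an edge is an idea from the proofs by Sa\u{g}lam \cite{Saglam} and by Blekherman and Raymond \cite{BlekhermanRaymond} of the Erd\H{o}s--Simonovits inequality for walks. Our comparison of all ears with the best one plays the part of H\"older's inequality in proofs of Theorem \ref{thm-sidorenko} (see \cite{LuchtrathMonch}). The new ingredient is Lemma \ref{lem-key}, in which one parameter measures both the gain from lengthening a path and the loss from shortening one. When this parameter is large we compare $G$ with $L_n$, and when it is small we compare $G$ with $K_{2,n-2}$.

For large $n$, Theorem \ref{thm-main} recovers Theorem \ref{thm-EG}, gives an explicit threshold for non-regular $H$, and locates the transition for regular $H$.

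\begin{corollary} \label{cor-large}
Let $H$ be a connected graph with $N$ vertices, at least one edge, and largest eigenvalue $\lambda$.
\begin{itemize}
\item[(a)] If $H$ is not regular, so that $\lambda<\Delta$, then $K_{2,n-2}$ is the unique maximizer for all $n \geq 5$ with $(\Delta/\lambda)^{n-1}>N\Delta^2$.
\item[(b)] If $H$ is regular, define $t$ and $F$ by
\[
(t,F)=\begin{cases}
(\Delta^2,\ C_n) & \text{if $H$ is not bipartite,}\\
(2\Delta^2,\ C_n) & \text{if $H$ is bipartite and $n$ is even,}\\
\left(\frac{2\hom(C_4,H)}{\Delta N},\ \Theta_n\right) & \text{if $H$ is bipartite and $n$ is odd.}
\end{cases}
\]
For all sufficiently large $n$, the unique maximizer is $K_{2,n-2}$ if $s(H)>t$, and is $F$ if $s(H)<t$.
\end{itemize}
\end{corollary}

Section \ref{sec-main} deduces Theorem \ref{thm-main} from Theorem \ref{thm-interp}, and Section \ref{sec-interp} proves Theorem \ref{thm-interp}. Corollary \ref{cor-large} is proved in Section \ref{sec-large}, and Section \ref{sec-concluding} collects some open questions.

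\section{Proof of Theorem \ref{thm-main}} \label{sec-main}

The lemmas in this section do not depend on Theorem \ref{thm-interp}, and two of them will be used in its proof.

An {\em ear} on a graph $F$ is a path with two distinct ends in $F$ that shares no other vertex, and no edge, with $F$. We use two standard facts going back to Whitney \cite{Whitney}. Any two vertices of a $2$-connected graph lie on a common cycle. Also, a $2$-connected graph can be built from any of its $2$-connected subgraphs by adding ears one at a time, and all the intermediate graphs are $2$-connected. We need one further result \cite{Dirac,Plummer}.

\begin{theorem}[Dirac, Plummer] \label{thm-chord}
In a minimally $2$-connected graph, every cycle is chordless.
\end{theorem}

The following consequences are well known, and we include the short proof.

\begin{lemma} \label{lem-structure}
Let $G$ be minimally $2$-connected with $n \geq 4$ vertices.
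\begin{itemize}
\item[(a)] Every ear in $G$ on a $2$-connected subgraph is a branch of some subgraph $\theta(\ell_1,\ell_2,\ell_3)$ of $G$. In particular, it has an interior vertex.
\item[(b)] We have $n \leq e(G) \leq 2n-4$. If $e(G)=n$ then $G=C_n$, if $e(G)=n+1$ then $G$ has the form $\theta(\ell_1,\ell_2,\ell_3)$, and if $e(G)=2n-4$ then $G=K_{2,n-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), take a cycle of the subgraph through both ends of the ear. Its two arcs and the ear are three internally disjoint paths with the same ends. None is a single edge, since that edge would be a chord of the cycle formed by the other two.

For (b), let $C$ be a longest cycle. It has length at least $4$, by (a) if $G \neq C$. If $G$ is built from $C$ with $r$ ears, then $e(G)=n+r$, and (a) gives $r \leq n-|V(C)| \leq n-4$. The cases $r=0$ and $r=1$ are as stated. If $r=n-4$, then $C=K_{2,2}$ and every ear has length $2$. Adding such an ear to $K_{2,j}$ creates a cycle of length at least $5$ unless its ends form a class of size $2$, in which case the result is $K_{2,j+1}$. Hence $G=K_{2,n-2}$.
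\end{proof}

Call $H$ {\em degenerate} if each of its components is an isolated vertex, a complete bipartite graph, or a complete graph with a loop at every vertex. For connected $G$, the number $\hom(G,H)$ is additive over the components of $H$, and we use this without further comment.

\begin{lemma} \label{lem-degenerate}
If $H$ is degenerate and $n \geq 4$, then $K_{2,n-2}$ is a maximizer.
\end{lemma}

\begin{proof}
An isolated vertex or a looped complete graph contributes equally for all $G \in \calC_2(n)$. A component $K_{a,c}$ contributes nothing unless $G$ is bipartite. If $G$ has classes of sizes $t$ and $n-t$, then $2 \leq t \leq n-2$ and the contribution is $a^tc^{n-t}+a^{n-t}c^t$. This is convex in $t$ and symmetric about $n/2$, so it is largest at $t=2$.
\end{proof}

Next we compare the graphs with three branches. The argument is of Muirhead type, in the spirit of Leontovich \cite{Leontovich}.

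\begin{lemma} \label{lem-theta}
Let $n$ be odd and let $G=\theta(\ell_1,\ell_2,\ell_3)$ have $n$ vertices. Then $\hom(G,H) \leq \hom(\Theta_n,H)$, and the inequality is strict unless $G=\Theta_n$ or $H$ is degenerate.
\end{lemma}

\begin{proof}
We may assume that $H$ is connected and has an edge, and that $G \neq \Theta_n$. Since $\ell_1+\ell_2+\ell_3=n+1$ is even, we can order the branches so that $\ell_3$ is even, while $\ell_1$ and $\ell_2$ are at least $3$ and have the same parity. Let $G'=\theta(2,\ell_1+\ell_2-2,\ell_3)$.

Take an orthonormal basis $v_1,v_2,\ldots$ of eigenvectors of $A$, with eigenvalues $\lambda_1 \geq \lambda_2 \geq \cdots$ and with $v_1$ positive. By (\ref{eq-theta}),
\[
\hom(G,H)=\sum_{i,j,k} w_{ijk}\lambda_i^{\ell_1}\lambda_j^{\ell_2}\lambda_k^{\ell_3}, \qquad \text{where } w_{ijk}=\Big(\sum_{x} v_i(x)v_j(x)v_k(x)\Big)^2.
\]
The same expansion applies to $G'$. Since $w_{ijk}=w_{jik}$, we obtain
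\[
\hom(G',H)-\hom(G,H)=\frac12\sum_{i,j,k} w_{ijk}\lambda_i^2\lambda_j^2\lambda_k^{\ell_3}\big(\lambda_i^{\ell_1-2}-\lambda_j^{\ell_1-2}\big)\big(\lambda_i^{\ell_2-2}-\lambda_j^{\ell_2-2}\big).
\]
The parity conditions make every term non-negative. If $0<|\lambda_j|<\lambda_1$ for some $j$, then the term indexed by $(1,j,j)$ is positive.

If there is no such $j$, the Perron--Frobenius theorem leaves two possibilities. Either $A=\lambda_1v_1v_1^{T}$, or $H$ is bipartite and $A=\lambda_1(v_1v_1^{T}-uu^{T})$, where $u$ is $v_1$ with its sign reversed on one class. Then $H$ is a looped complete graph or a complete bipartite graph, respectively.

So $\hom(G,H) \leq \hom(G',H)$, strictly unless $H$ is degenerate. As $G'$ has more branches of length $2$ than $G$ does, at most two such steps lead to $\Theta_n$.
\end{proof}

The last lemma is needed only for the uniqueness statement.

\begin{lemma} \label{lem-edge}
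Let $n \geq 5$ and $F \in \calE(n)$. Suppose that $\hom(F+uv,H)=\hom(F,H)$ for some distinct non-adjacent vertices $u,v$ of $F$. Then $\hom(F',H) \geq \hom(F,H)$ for some $F' \in \calE(n)$ other than $F$.
\end{lemma}

\begin{proof}
By hypothesis, every $H$-coloring of $F$ sends $u$ and $v$ to adjacent vertices. Note that a walk of positive length can be lengthened by any even amount without changing its ends.

Suppose first that $F$ is bipartite, and let $D \geq 2$ be the distance from $u$ to $v$. Given a walk $x_0,\ldots,x_D$ in $H$, continue it indefinitely, and give color $x_i$ to the vertices at distance $i$ from $u$. This is an $H$-coloring of $F$, so $x_0$ and $x_D$ are adjacent.

If $D$ is even, it follows that the ends of every walk of length $2$ are adjacent. Each component of $H$ with an edge is then a looped complete graph, and all members of $\calE(n)$ tie. If $D$ is odd, then the ends of every walk of length $3$ are adjacent, and by induction so are the ends of every walk of odd length. Hence $H$ is degenerate. Here $F \neq K_{2,n-2}$ because $D \geq 3$, so by Lemma \ref{lem-degenerate} we may take $F'=K_{2,n-2}$.

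Now let $F=C_n$ with $n$ odd. The vertices $u$ and $v$ split $F$ into a path of odd length $\ell \geq 3$ and a path of even length $n-\ell \geq 2$. Thus any two vertices of $H$, possibly equal, that are joined by walks of both these lengths are adjacent. Let $H'$ be a component with $\hom(C_n,H')>0$, and let $m \leq n$ be the length of a shortest odd closed walk in $H'$.

If $m \geq 3$, then $H'$ has no loops and this walk is an induced cycle. When $\ell \geq m$, a vertex of the cycle has closed walks of lengths $\ell$ and $n-\ell$. When $\ell \leq m-2$, two non-adjacent vertices split the cycle into arcs of lengths $\ell$ and $m-\ell$, and so are joined by walks of lengths $\ell$ and $n-\ell$. Both cases are impossible, so $H'$ has a loop.

Any two neighbors, possibly equal, of a looped vertex are joined by walks of every length at least $2$, and so are adjacent. Since $H'$ is connected, it is therefore a looped complete graph. This holds for every component that contributes to $\hom(C_n,H)$, and we may again take $F'=K_{2,n-2}$.
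\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}, given Theorem \ref{thm-interp}]
We may assume that $H$ has an edge. Let $M$ be the maximum of $\hom(F,H)$ over $F \in \calE(n)$, and let $G'$ be a minimally $2$-connected spanning subgraph of $G$. Then $\hom(G,H) \leq \hom(G',H)$. If $G' \in \calE(n)$, this is at most $M$. Otherwise Lemma \ref{lem-structure} gives $n<e(G')<2n-4$, so that $n \geq 6$, and Theorem \ref{thm-interp} gives
\begin{equation} \label{eq-chain}
\hom(G',H) \leq \hom(K_{2,n-2},H)^{\alpha}\hom(L_n,H)^{1-\alpha} \leq M
\end{equation}
with $0 \leq \alpha<1$. This proves the inequality.

Now suppose that only one $F \in \calE(n)$ attains $M$, and that $\hom(G,H)=M$. Then $\hom(G',H)=M$ as well. Assume that $G' \notin \calE(n)$, so that equality holds throughout (\ref{eq-chain}). If $\alpha>0$, then both $K_{2,n-2}$ and $L_n$ attain $M$. If $\alpha=0$, then $n$ is odd, $e(G')=n+1$ and $\hom(G',H)=\hom(\Theta_n,H)=M$. In this case Lemmas \ref{lem-structure} and \ref{lem-theta} show that $H$ is degenerate, so by Lemma \ref{lem-degenerate} both $K_{2,n-2}$ and $L_n$ again attain $M$. This contradicts the uniqueness of $F$.

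Hence $G' \in \calE(n)$, and so $G'=F$. By Lemma \ref{lem-edge}, adding any edge to $F$ lowers its number of $H$-colorings. Therefore $G=F$.
\end{proof}

\section{Proof of Theorem \ref{thm-interp}} \label{sec-interp}

All random variables below take finitely many values, and $\Ent$ denotes Shannon entropy. We use the chain rule, the fact that extra conditioning cannot increase entropy, and the fact that a variable with $m$ possible values has entropy at most $\log m$, with equality when it is uniform. By a {\em random walk} we mean any random variable whose values are walks in $H$ of one fixed length; no Markov property is assumed. The positions along a walk other than the first and the last are {\em interior}.

\begin{definition}
A {\em spider} $S$ is a tuple of $a \geq 2$ jointly distributed random walks, called {\em legs}, that have lengths $j_1,\ldots,j_a \geq 1$ and start at a common random vertex. The last vertex of a leg is its {\em foot}, and $\partial S$ is the tuple of feet. We put
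\[
\sigma(S)=2\Ent(S)-\Ent(\partial S) \qquad \text{and} \qquad \nu(S)=2+\sum_{i=1}^a (2j_i-1).
\]
The {\em double} of $S$ is the graph $\theta(2j_1,\ldots,2j_a)$, which has $\nu(S)$ vertices.
\end{definition}

\begin{lemma} \label{lem-double}
If $F$ is the double of a spider $S$, then $\log\hom(F,H) \geq \sigma(S)$.
\end{lemma}

\begin{proof}
Sample $\partial S$, and then sample two copies of $S$ independently given $\partial S$. Joined at their feet, they form a random $H$-coloring of $F$ with entropy $\Ent(\partial S)+2\Ent(S \mid \partial S)=\sigma(S)$.
\end{proof}

The effect on $\sigma$ of changing the length of a leg is governed by the quantity
\[
g(U,V \mid Z)=\Ent(U \mid V,Z)+\Ent(V \mid U,Z).
\]
It is symmetric in $U$ and $V$, and it does not increase when more variables are added to $Z$.

\begin{lemma} \label{lem-leg}
Let $S$ be a spider with one leg singled out.
\begin{itemize}
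\item[(a)] Suppose that this leg has length at least $2$ and ends with the vertices $U,V$, in that order. Let $Z$ be the tuple of the other feet, and let $S^-$ be obtained by deleting $V$ from the leg. Then
\[
\sigma(S)-\sigma(S^-) \leq g(U,V \mid Z),
\]
with equality if $V$ and $S^-$ are independent given $(U,Z)$.
\item[(b)] Let $(U,V,Z)$ be random, with $U$ and $V$ always adjacent in $H$. Suppose that the foot of the chosen leg, together with the tuple of the other feet, is distributed as $(U,Z)$. Then for each integer $t \geq 0$ there is a spider $S^+$ with the same number of legs as $S$ and with
\[
\nu(S^+)=\nu(S)+2t, \qquad \sigma(S^+)=\sigma(S)+t\,g(U,V \mid Z).
\]
\end{itemize}
\end{lemma}

\begin{proof}
For (a), since $S^-$ determines $(U,Z)$, we have
\begin{align*}
\sigma(S)-\sigma(S^-) &= 2\Ent(V \mid S^-)+\Ent(U,Z)-\Ent(V,Z)\\
&\leq 2\Ent(V \mid U,Z)+\Ent(U,Z)-\Ent(V,Z)\\
&= \Ent(V \mid U,Z)+\Ent(U \mid V,Z).
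\end{align*}
The stated conditional independence gives equality in the second line.

For (b), identify the feet of $S$ with $(U,Z)$. Append to the chosen leg a vertex drawn from the conditional distribution of $V$ given $(U,Z)$, conditionally independently of the rest of $S$. This raises $\nu$ by $2$, and by (a) it raises $\sigma$ by exactly $g(U,V \mid Z)$. The new feet are distributed as $(V,Z)$, so the step can be repeated with $U$ and $V$ exchanged. Since $g$ is symmetric, $t$ such steps produce $S^+$.
\end{proof}

Our spiders come from families of walks with common ends. Let $W_1,\ldots,W_a$ be jointly distributed random walks from a random vertex $X$ to a random vertex $Y$, where $W_i$ has $k_i \geq 1$ interior positions. {\em Cutting} each walk at a fixed interior position produces two spiders with the same feet: $S_X$, whose legs start at $X$, and $S_Y$, whose legs start at $Y$.

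\begin{lemma} \label{lem-cut}
For every choice of cutting positions and every real $\gamma$, some $S \in \{S_X,S_Y\}$ satisfies
\[
\sigma(S)-\gamma\,\nu(S) \geq \Ent(W_1,\ldots,W_a)-\gamma\Big(2+\sum_{i=1}^a k_i\Big).
\]
\end{lemma}

\begin{proof}
The two legs cut from $W_i$ have total length $k_i+1$, so the average of $\nu(S_X)$ and $\nu(S_Y)$ is $2+\sum_i k_i$. Since $\partial S_X=\partial S_Y$, we also have
\[
\Ent(W_1,\ldots,W_a)=\Ent(S_X)+\Ent(S_Y \mid S_X) \leq \Ent(S_X)+\Ent(S_Y \mid \partial S_Y)=\frac{\sigma(S_X)+\sigma(S_Y)}{2}.
\]
So the inequality holds on average over the two spiders.
\end{proof}

For the rest of the section fix $n \geq 6$, let $b=2$ if $n$ is even and $b=3$ if $n$ is odd, and put $p=n-2-b$. Then $L_n$ has $b$ branches and $n+b-2$ edges, and
\[
p=e(K_{2,n-2})-e(L_n)>0.
\]

\begin{lemma} \label{lem-key}
Let $W_1,\ldots,W_b$ be random walks from $X$ to $Y$ that are independent given $(X,Y)$, where $W_i$ has $k_i \geq 1$ interior positions. Put
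\[
h_0=\Ent(W_1,\ldots,W_b), \qquad h_1=\Ent(W_1 \mid X,Y), \qquad n_0=2+\sum_{i=1}^b k_i.
\]
Then there is a real number $\gamma$ for which both of the following hold:
\begin{align}
\log\hom(L_n,H) &\geq h_0+(n-n_0)\gamma, \label{eq-L}\\
\log\hom(K_{2,n-2},H) &\geq h_0+ph_1+(n-n_0-pk_1)\gamma. \label{eq-K}
\end{align}
\end{lemma}

\begin{proof}
Call $(U,V,Z)$ {\em admissible} if, for some $i \leq b$, the variables $U$ and $V$ are the vertices at two consecutive positions of $W_i$, in either order, and $Z$ lists the vertex at one interior position of each of the other $b-1$ walks. There are finitely many admissible triples. Define
\[
\gamma=\tfrac12\max\{g(U,V \mid Z) : (U,V,Z) \text{ is admissible}\},
\]
and write $\phi(S)=\sigma(S)-\gamma\,\nu(S)$.

Introduce $p$ more walks $W_{b+1},\ldots,W_{n-2}$ from $X$ to $Y$. Given $(X,Y)$, each of them has the same distribution as $W_1$, and all $n-2$ walks are independent.

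\medskip

\noindent \textbf{Claim:} Let $S$ be either of the spiders obtained by cutting $W_1,\ldots,W_a$, where $a \in \{b,n-2\}$. Deleting the foot of a leg of length at least $2$ does not decrease $\phi$.

\medskip

Say the leg is part of $W_i$ and ends with $U,V$, and let $Z$ be the tuple of the other feet. All feet are at interior positions. If $i \leq b$, then $Z$ contains a tuple $Z'$ for which $(U,V,Z')$ is admissible. If $i>b$, let $Z'$ consist of the feet on $W_2,\ldots,W_b$. Since $(W_i,W_2,\ldots,W_b)$ is distributed as $(W_1,W_2,\ldots,W_b)$, the triple $(U,V,Z')$ is then distributed as an admissible triple. In both cases
\[
g(U,V \mid Z) \leq g(U,V \mid Z') \leq 2\gamma.
\]
By Lemma \ref{lem-leg}(a) the deletion lowers $\sigma$ by at most $2\gamma$. It lowers $\nu$ by $2$, so the claim follows. The shortened spider again arises by cutting $W_1,\ldots,W_a$, and so the claim may be applied repeatedly.

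To prove (\ref{eq-K}), cut all $n-2$ walks at arbitrary interior positions. Their joint entropy is $h_0+ph_1$, so Lemma \ref{lem-cut} gives a spider with
\[
\phi \geq h_0+ph_1-\gamma(n_0+pk_1).
\]
By the claim, this bound persists when every leg is shortened to length $1$. The resulting spider has $\nu=n$ and its double is $K_{2,n-2}$. Now (\ref{eq-K}) follows from Lemma \ref{lem-double}.

To prove (\ref{eq-L}), choose an admissible triple with $g(U,V \mid Z)=2\gamma$. Every walk has length at least $2$, so after exchanging $U$ and $V$ if necessary, $U$ is at an interior position. Cut $W_1,\ldots,W_b$ at the positions of $U$ and $Z$. Lemma \ref{lem-cut} gives a spider $S$ with $b$ legs, with feet $(U,Z)$, and with $\phi(S) \geq h_0-\gamma n_0$. Note that $\nu(S) \equiv b \equiv n \pmod 2$.

If $\nu(S) \leq n$, apply Lemma \ref{lem-leg}(b) with $t=(n-\nu(S))/2$, which leaves $\phi$ unchanged. If $\nu(S)>n$, use the claim to shorten legs until $\nu=n$. This is possible because a spider with $b$ legs of length $1$ has $\nu=b+2 \leq n$. In either case we reach a spider with $b$ legs, with $\nu=n$, and with $\sigma \geq h_0+(n-n_0)\gamma$. Its double is $C_n$ if $b=2$, and is an $n$-vertex graph $\theta(\ell_1,\ell_2,\ell_3)$ if $b=3$. So (\ref{eq-L}) follows from Lemma \ref{lem-double}, together with Lemma \ref{lem-theta} when $b=3$.
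\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-interp}]
Let $r=e(G)-e(L_n)$, so that $\alpha=r/p$. Since $G$ is not an odd cycle, Lemma \ref{lem-structure} gives $0 \leq r \leq p$. The inequality is trivial if $G$ is an even cycle or has no $H$-coloring, so assume that neither is the case. The graphs $K_{2,n-2}$ and $L_n$ are bipartite and hence have $H$-colorings, and we may define
\[
\beta=\frac1p\big(\log\hom(K_{2,n-2},H)-\log\hom(L_n,H)\big).
\]
We must show that
\begin{equation} \label{eq-goal}
\log\hom(G,H) \leq \log\hom(L_n,H)+r\beta.
\end{equation}

Let $f$ be a uniformly random $H$-coloring of $G$. For a path $R$ in $G$ with ends $u$ and $v$, let $k(R)$ be its number of interior vertices, and let
\[
h(R)=\Ent\big(f|_{V(R)} \,\big|\, f(u),f(v)\big).
\]
Let $\mathcal{R}$ be the set of paths that occur as a branch of some subgraph $\theta(\ell_1,\ldots,\ell_b)$ of $G$. By Lemma \ref{lem-structure}(a), with one branch discarded if $b=2$, this set contains every ear on a $2$-connected subgraph of $G$. In particular it is not empty. Define
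\[
\tau=\max_{R \in \mathcal{R}} \frac{h(R)-\beta}{k(R)}.
\]

Choose $R_1 \in \mathcal{R}$ attaining this maximum, and a subgraph $G_0$ with branches $R_1,\ldots,R_b$. Let $x$ and $y$ be their common ends, and put $X=f(x)$ and $Y=f(y)$. Given $(X,Y)$, sample walks $W_1,\ldots,W_b$ independently, with $W_i$ following the conditional distribution of $f$ along $R_i$. In the notation of Lemma \ref{lem-key},
\[
h_0=\Ent(X,Y)+\sum_{i=1}^b h(R_i), \qquad h_1=\beta+k_1\tau, \qquad n_0=|V(G_0)| \leq n.
\]

Build $G$ from $G_0$ by adding ears. The graph $G_0$ has $n_0+b-2$ edges, and each ear adds one more edge than it adds vertices, so there are exactly $r$ ears $Q_1,\ldots,Q_r$. They lie in $\mathcal{R}$ and have $n-n_0$ interior vertices in total. Expose $f$ on $\{x,y\}$, then on the branches of $G_0$, and then on the ears in order. The ends of each path are exposed before its interior, so the chain rule gives
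\[
\log\hom(G,H)=\Ent(f) \leq h_0+\sum_{j=1}^r h(Q_j) \leq h_0+(n-n_0)\tau+r\beta.
\]
To obtain (\ref{eq-goal}), it is therefore enough to prove that
\begin{equation} \label{eq-last}
\log\hom(L_n,H) \geq h_0+(n-n_0)\tau.
\end{equation}

Let $\gamma$ be given by Lemma \ref{lem-key}. If $\gamma \geq \tau$, then (\ref{eq-last}) follows from (\ref{eq-L}), because $n_0 \leq n$. If $\gamma<\tau$, subtract $p\beta$ from both sides of (\ref{eq-K}) and use $h_1=\beta+k_1\tau$. This gives
\begin{align*}
\log\hom(L_n,H) &\geq h_0+pk_1\tau+(n-n_0-pk_1)\gamma\\
&= h_0+(n-n_0)\tau+(n_0+pk_1-n)(\tau-\gamma).
\end{align*}
Since $n_0+pk_1 \geq 2+b+p=n$, the last term is non-negative, and (\ref{eq-last}) holds in this case too.
\end{proof}

\begin{remark}
For no $G$ can $\alpha$ be replaced by a larger number, since $\hom(F,K_q)=q^n(1-e(F)/q+O(q^{-2}))$ as $q \to \infty$ for every $n$-vertex $F$. If $G$ is bipartite and all vertices in one class have degree $2$, then $\alpha$ cannot be replaced by a smaller number either. Indeed, $\hom(F,K_{1,q})$ then has order $q^{e(F)/2}$ for each $F \in \{G,K_{2,n-2},L_n\}$.
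\end{remark}

\section{Proof of Corollary \ref{cor-large}} \label{sec-large}

By Theorem \ref{thm-main} we only have to compare the members of $\calE(n)$.

For (a), we have $\hom(C_n,H) \leq N\lambda^n \leq N\Delta\lambda^{n-1}$. For odd $n$, coloring the duplicated vertex last gives $\hom(\Theta_n,H) \leq \Delta\hom(C_{n-1},H) \leq N\Delta\lambda^{n-1}$. The hypothesis on $n$ says that $N\Delta\lambda^{n-1}<\Delta^{n-2}$, and $\Delta^{n-2} \leq \hom(K_{2,n-2},H)$ by (\ref{eq-theta}).

For (b), let $c=2$ if $H$ is bipartite and $c=1$ otherwise. By the Perron--Frobenius theorem, $(A^\ell)_{xy}/\Delta^\ell \to c/N$ as $\ell \to \infty$ through even values, whenever $x$ and $y$ have a common neighbor. Since $\sum_{x,y}(A^2)_{xy}^2=\hom(C_4,H)$, it follows from (\ref{eq-theta}) that
\[
\frac{\hom(K_{2,n-2},H)}{\Delta^{n-2}} \to s(H) \qquad \text{and} \qquad \frac{\hom(\Theta_n,H)}{\Delta^{n-2}} \to \frac{c\hom(C_4,H)}{\Delta N}.
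\]
Also $\hom(C_n,H)/\Delta^{n-2}=\operatorname{tr}(A^n)/\Delta^{n-2}$ tends to $c\Delta^2$, except that it vanishes when $H$ is bipartite and $n$ is odd. This proves (b) when $H$ is bipartite or $n$ is even.

In the remaining case we must rule out $\Theta_n$. We have
\[
\hom(C_4,H) \leq \Delta\sum_{x,y}(A^2)_{xy}=N\Delta^3,
\]
so the limit for $\Theta_n$ is at most $\Delta^2$. This suffices when $s(H)>\Delta^2$. Equality would force every non-zero entry of $A^2$ to be $\Delta$, and hence $s(H)=N\Delta \geq \Delta^2$. So when $s(H)<\Delta^2$ the limit for $\Theta_n$ is less than $\Delta^2$, and $C_n$ is the unique maximizer for large $n$. \qed

\section{Concluding Remarks} \label{sec-concluding}

Theorem \ref{thm-main} always gives the maximum, but it does not list all the maximizers when two members of $\calE(n)$ share first place. Such ties occur even for non-degenerate $H$: for every odd $n$, both $K_{2,n-2}$ and $\Theta_n$ have $6 \cdot 2^{n-2}+12$ colorings by $C_6$.

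\begin{question}
If $H$ is not degenerate, does every maximizer belong to $\calE(n)$?
\end{question}

Theorem \ref{thm-interp} suggests that the dependence of the extremal graph on $H$ may disappear once the number of edges is prescribed.

\begin{question}
Let $m$ be even with $n \leq m \leq 2n-4$. Among minimally $2$-connected graphs with $n$ vertices and $m$ edges, does the one of the form $\theta(2,\ldots,2,\ell)$ have the most $H$-colorings for every $H$?
\end{question}

The answer is yes for $m=n+1$, by Lemmas \ref{lem-structure} and \ref{lem-theta}.

For proper colorings, the cycle remains extremal among $2$-edge-connected graphs \cite{EngbersGalvin}. Theorem \ref{thm-main}, however, fails in that family for every $n \geq 5$. Let $H_q$ have vertex set $\{1,\ldots,q\}^2$, with two vertices, possibly equal, adjacent when they agree in some coordinate. An $H_q$-coloring of $G$ yields a partition $E(G)=E_1 \cup E_2$ in which coordinate $i$ is constant on each component of $(V(G),E_i)$. If $G$ is $2$-connected and both parts are non-empty, then some cycle meets both parts, and so these two graphs have at most $n$ components in total. Hence $\hom(G,H_q) \leq (2+o(1))q^{n+1}$ as $q \to \infty$. On the other hand, two cycles sharing one vertex, with $n$ vertices in all, have at least $(4-o(1))q^{n+1}$ colorings, because each cycle may choose its own constant coordinate.

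\begin{question}
Is there a list of boundedly many $2$-edge-connected graphs on $n$ vertices that, for every $H$, contains one with the most $H$-colorings in that family? Is there such a list for $k$-connected graphs when $k \geq 3$?
\end{question}

\end{document}
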